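# A zero–one law for time averages of monotone skew products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible limit sets of empirical measures for skew products with nondecreasing interval maps over an arbitrary ergodic base. For almost every base point and every fiber point, the limit set is either one member of an ordered family of graph measures or the whole segment between two consecutive members. No mixing, continuity or limit law is assumed. This strengthens the main theorem of Barrientos and Chavez on historical behavior in both hypotheses and conclusion. It also sharpens a theorem of Costa and Poletti. We deduce historical behavior for symmetric random walks of homeomorphisms, for nonlinear skew products with two neutral boundaries, and for an open and dense set of reversible partially hyperbolic skew products.

## 1. Introduction

Let $\tau$ be an ergodic measure-preserving map of a standard probability space $(\Omega,\mathbb P)$. We take $\tau$ invertible; passing to the natural extension does not change forward fiber orbits. We realize $\Omega$ as a compact metric space, but $\tau$ need not be continuous.

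Put $I=[0,1]$. A *monotone skew product* is a measurable map
$$F(\omega,x)=(\tau\omega,f_\omega(x))$$
of $\Omega\times I$ in which each $f_\omega$ is nondecreasing and fixes $0$ and $1$. Write $F^n(\omega,x)=(\tau^n\omega,f^n_\omega(x))$ and $X_n=X_n^x=f^n_\omega(x)$.

Let $\mathcal M(\omega,x)$ and $\mathcal L(\omega,x)$ be the sets of weak* limit points of
$$\frac1n\sum_{j<n}\delta_{F^j(\omega,x)}\qquad\text{and}\qquad e_n(\omega,x)=\frac1n\sum_{j<n}\delta_{X_j},$$
respectively. An orbit is *historical* if $e_n$ does not converge. Write $[\mu,\mu']$ for the set of convex combinations of two measures. We call $F$ **fully historical** if
$$\mathcal L(\omega,x)=[\delta_0,\delta_1]\quad\text{for a.e. }\omega\text{ and every }x\in(0,1).$$

### 1.1. Previous results

The system is *one-step* if the base is Bernoulli and $f_\omega=f_{\omega_0}$. Barrientos and Chavez [BC] consider the following conditions.

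- **(H0)** For every $x\in(0,1)$, the tail $\sigma$-algebra of $(X_n^x)$ is trivial.
- **(H1)** Each $f_\omega$ is nondecreasing and maps $(0,1)$ into itself.
- **(H2)** For every $x\in(0,1)$, both $f_\omega(x)<x$ and $f_\omega(x)>x$ have positive probability.
- **(FL)** There are $0<\gamma_0<\gamma_1<1$ such that, for each of $J=[0,\gamma_0]$ and $J=[\gamma_1,1]$ and each $\alpha\in(0,1)$, some $x\in(0,1)$ has $\liminf_n\mathbb P(e_n(\cdot,x)(J)\le\alpha)<1$.

The *fluctuation law* (FL) is a weak arcsine law. For one-step systems with a countable alphabet satisfying these four conditions, their main theorem states that almost surely
$$\liminf_n\frac1n\sum_{j<n}X_j\le\gamma_0<\gamma_1\le\limsup_n\frac1n\sum_{j<n}X_j .$$
Their second theorem gives the same inequalities over a general base, assuming a fluctuation law and ergodicity of $\mathbb P\times\mathrm{Leb}$. To identify $\mathcal L$, they also assume that compact subsets of $(0,1)$ are visited with frequency zero. Their monotone examples, like those of [JM, BM, CYZ], are built from translations.

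Costa and Poletti [CP] study $C^{1+}$ partially hyperbolic skew products with circle fibers over Axiom A diffeomorphisms. They prove that the limit set of Lebesgue-a.e. point is *contained in* a segment between two ergodic measures.

When both boundary Lyapunov exponents vanish, zero frequency of interior visits is proved in [GH] for one-step systems, and in [HR] for small perturbations of certain translations over the doubling map. Arcsine laws for classes of piecewise linear random maps appear in [HY, NNTY]. Recurrence of finitely supported symmetric walks of homeomorphisms is proved in [DKNP].

### 1.2. New results

An *invariant graph* is a measurable $\gamma:\Omega\to I$ with $f_\omega(\gamma(\omega))=\gamma(\tau\omega)$ a.e. A *gap* of a compact set $K\subset I$ containing $0$ and $1$ is a component $(s,t)$ of $I\setminus K$.

**Theorem 1.** Let $F$ be any monotone skew product. There are a compact set $K\subset I$ containing $0,1$ and measurable functions $\xi_t:\Omega\to I$, $t\in K$, with $\int\xi_t\,d\mathbb P=t$ and $\xi_s\le\xi_t$ a.e. for $s\le t$, such that the following holds. Let $\mu_t$ be the law of $(\omega,\xi_t(\omega))$.

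(a) For a.e. $\omega$ and every $x\in I$, either $\mathcal M(\omega,x)=\{\mu_t\}$ for some $t\in K$, or $\mathcal M(\omega,x)=[\mu_s,\mu_t]$ for some gap $(s,t)$.

(b) Each gap has a nonrandom *type*, which is $\{\mu_s\}$, $\{\mu_t\}$ or $[\mu_s,\mu_t]$. For a.e. $\omega$, the set $\mathcal M(\omega,x)$ equals the type whenever $\xi_s(\omega)<x<\xi_t(\omega)$. The segment $[\mu_s,\mu_t]$ occurs in (a) only if it is the type and $\xi_s(\omega)\le x\le\xi_t(\omega)$.

(c) If the $f_\omega$ are continuous, the $\xi_t$ are exactly the invariant graphs. In particular, the $\mu_t$ are then invariant and ergodic.

(d) Under (H1), $0<\xi_t<1$ a.e. whenever $0<t<1$.

Thus, for continuous fiber maps and a.e. $\omega$, no orbit is generic for a non-ergodic measure. One non-ergodic limit point forces the whole segment.

For one-step systems we replace (H0) by recurrence:

- **(R)** For some $x$, with positive probability, $\liminf X^x_n=0$ and $\limsup X^x_n=1$.

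**Theorem 2.** Let $F$ be one-step, with an arbitrary standard probability space as alphabet. Assume (H1) and (H2).

(a) Either $F$ is fully historical, or for a.e. $\omega$ the sequence $e_n(\omega,x)$ converges for every $x$.

(b) Assume also (R) or (H0). If $F$ is not fully historical, there is a nonrandom $\nu$ with $e_n(\cdot,x)\to\nu$ a.s. for every $x\in(0,1)$. This $\nu$ is $\delta_0$, or $\delta_1$, or is carried by $(0,1)$. Hence each of the following conditions makes $F$ fully historical:

- (FL);
- for one $x$, some limit point of $\mathbb E\,e_n(\cdot,x)$ gives an endpoint a mass strictly between $0$ and $1$.

(c) If the $f_\omega$ are homeomorphisms, and $f_\omega$ and $f_\omega^{-1}$ have the same law, then $F$ is fully historical.

Part (b) contains the main theorem of [BC]. It replaces $\gamma_0,\gamma_1$ by $0,1$, and it identifies $\mathcal L$ with no assumption on interior visits.

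By (a), condition (R) is necessary for historical behavior. Condition (H0) is far from necessary. For instance, suppose that finitely many (at least two) real-analytic maps freely generate a semigroup. For all but countably many $x$, the point $X_n^x$ determines $\omega_0,\dots,\omega_{n-1}$, so (H0) fails. Theorem 4 below still applies to such systems when its hypotheses hold.

**Corollary 3.**

(a) A monotone skew product satisfying the hypotheses of the second theorem of [BC] is fully historical.

(b) Let $\phi:\Omega\to\mathbb R$ be measurable and not a measurable coboundary, and put $S_j\phi=\sum_{i<j}\phi\circ\tau^i$. Then $\frac1n\#\{j<n:S_j\phi>0\}$ tends a.s. to $0$, or tends a.s. to $1$, or a.s. has lower limit $0$ and upper limit $1$.

(c) Consider a skew-product homeomorphism of $\Omega\times S^1$ over $\tau$ with orientation-preserving fiber maps. For a.e. $\omega$ and every $x$, the limit set of the empirical measures is one ergodic measure or the *whole* segment between two ergodic measures. In the setting of [CP], this holds for Lebesgue-a.e. point.

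The next two theorems assume neither a conjugacy to translations nor a fluctuation law.

**Theorem 4.** Let $\tau$ be a topologically mixing two-sided subshift of finite type, with metric $d(\omega,\omega')=\theta^{\min\{|i|:\omega_i\ne\omega'_i\}}$, and let $\mathbb P$ be a Hölder Gibbs measure. Let the $f_\omega$ be increasing $C^1$ diffeomorphisms of $I$ such that $(\omega,x)\mapsto f'_\omega(x)$ is Hölder and
$$\|f_\omega-f_{\omega'}\|_\infty\le C\,d(\omega,\omega'),\qquad \theta<f'_\omega<\theta^{-1}.$$
Suppose that $\log f'_\omega(0)$ and $\log f'_\omega(1)$ have mean zero and are not coboundaries. Then $F$ is fully historical if and only if

- **(U)** for every $x\in(0,1)$, the set $\{f^n_\omega(x):\omega\in\Omega,\ n\ge1\}$ has infimum $0$ and supremum $1$.

For example, write $\operatorname{logit}x=\log\frac{x}{1-x}$. Over $t\mapsto3t \bmod 1$ with Lebesgue measure, take
$$\operatorname{logit}f_t(x)=\operatorname{logit}x+\Phi(t,x).$$
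Consider the open set of $C^2$-small $\Phi$ with $\Phi(0,\cdot)>0>\Phi(\frac12,\cdot)$. After coding, Theorem 4 applies to its whole codimension-two subset $\int\Phi(t,0)\,dt=\int\Phi(t,1)\,dt=0$.

Now let $A\in SL_2(\mathbb Z)$ have spectral radius $\lambda>1$. Let $r\in GL_2(\mathbb Z)$ satisfy $r^2=\mathrm{id}$ and $rAr=A^{-1}$. An example is
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad r=\begin{pmatrix}1&0\\-1&-1\end{pmatrix}.$$
Put $R(\omega,x)=(r\omega,x)$. For $1\le k\le\infty$, let $\mathcal R^k$ be the space of $C^k$ diffeomorphisms $F(\omega,x)=(A\omega,f_\omega(x))$ of $\mathbb T^2\times I$ with $\lambda^{-1}<f'_\omega<\lambda$ and $RFR=F^{-1}$.

**Theorem 5.** There is a $C^1$-open and $C^k$-dense set of $F\in\mathcal R^k$ with the following property. For Lebesgue-a.e. $\omega$ and every $x\in(0,1)$, the set $\mathcal M(\omega,x)$ is the whole segment between the area measures of the two boundary tori.

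This gives a persistent class of the kind asked for by Takens [T]. The persistence is relative to reversible skew products; we do not claim openness among all diffeomorphisms. We also do not treat non-monotone fibers, such as the Thaler maps of [BC, CS].

## 2. The zero–one law

Call an orbit *null* if it stays in $(0,1)$ and visits each compact subset of $(0,1)$ at a set of times of density zero.

**Proposition 6.** Let $F$ be a monotone skew product with $f_\omega(0+)<1$ and $f_\omega(1-)>0$ a.s. For a.e. $\omega$ and every $x$ with null orbit, the sequence $a_j=\mathbf 1\{X_j>\frac12\}$ satisfies:

(i) $\{j:a_j\ne a_{j+1}\}$ has density zero;

(ii) the lower and upper limits of $\frac1n\sum_{j<n}a_j$ belong to $\{0,1\}$.

The proof combines monotonicity with the maximal function from Garsia's proof of the maximal ergodic theorem.

*Proof.* Put $N_n(\omega,x)=\sum_{j<n}a_j$. For rational $c\in(0,1)$ and integers $M\ge3$, define
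$$B_M=\{\omega:f_\omega(1/M)>1-1/M\},\qquad G_{c,M}=\{\omega:N_n(\omega,1/M)\le cn\ \text{ for all }n\ge M\}.$$
Then $\mathbb P(B_M)\to0$. By monotonicity, $G_{c,M}$ increases with $M$. Fix $\omega$ for which Birkhoff's theorem holds for all the sets $B_M$, $G_{c,M}$ and $\bigcup_MG_{c,M}$. Let $x$ have a null orbit.

(i) Suppose $a_j=0$ and $a_{j+1}=1$. Then either one of $X_j,X_{j+1}$ lies in $[1/M,1-1/M]$, or $\tau^j\omega\in B_M$. So these times have upper density at most $\mathbb P(B_M)$ for every $M$. Upward and downward switches alternate, and (i) follows.

(ii) Suppose $\limsup N_n/n<c<1$ with $c$ rational. We show that $N_n/n\to0$.

Every point $F^j(\omega,x)$ has the same upper limit, and $X_j>0$. By monotonicity, $\tau^j\omega\in\bigcup_MG_{c,M}$ for every $j\ge 0$. Our choice of $\omega$ therefore gives
$$\lim_{M\to\infty}\mathbb P(G_{c,M})=1.\tag{1}$$
The quantities
$$W_j=\max_{n\ge0}\sum_{i=j}^{j+n-1}(a_i-c)$$
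are finite and satisfy $W_j=\max(0,\,a_j-c+W_{j+1})$. Let $D=\{j:a_j=0,\ W_{j+1}>0\}$.

We claim that $D$ has density zero. Fix $M$. By (i) and nullity, outside a set of density zero, $a_j=0$ implies
$$a_{j+1}=\dots=a_{j+M}=0\quad\text{and}\quad X_{j+1}<1/M.$$
If also $\tau^{j+1}\omega\in G_{c,M}$, then $W_{j+1}=0$. Indeed, the sums of length less than $M$ are clearly nonpositive, and the longer ones are nonpositive by comparison with the orbit of $(\tau^{j+1}\omega,1/M)$. So $D$ has upper density at most $1-\mathbb P(G_{c,M})$, and (1) proves the claim.

The recursion for $W_j$ gives
$$(1-c)a_j\le W_j-W_{j+1}+c\,\mathbf 1_D(j),$$
as one checks in the three cases $a_j=1$, $j\in D$ and $a_j=W_{j+1}=0$. Summing,
$$(1-c)N_n\le W_0+c\,\#(D\cap[0,n))=o(n).$$
Thus the upper limit is $0$ or $1$. The reflection $x\mapsto1-x$ gives the statement for the lower limit. ∎

## 3. Proof of Theorem 1

All full-measure sets of base points below may be taken $\tau$-invariant.

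**Lemma 7.** Suppose the $f_\omega$ are continuous and the only invariant graphs are $0$ and $1$. Then, for a.e. $\omega$, every orbit is null or is absorbed at an endpoint. Moreover, for a.e. $\omega$ and all $x\in(0,1)$, the pair $(\liminf N_n/n,\ \limsup N_n/n)$ takes one and the same nonrandom value among $(0,0)$, $(0,1)$, $(1,1)$.

*Proof.* The first part is classical. The sequence
$$b_n(\omega)=\max_x\sum_{j<n}X_j(1-X_j)$$
is subadditive. By Kingman's theorem, $b_n/n$ tends a.s. and in mean to a constant $b$.

Choose measurable points $x_n(\omega)$ attaining the maximum within $1$. Average the first $n$ images under $F$ of the law of $(\omega,x_n(\omega))$. The Krylov–Bogolyubov argument for random systems [A, §1.5] gives an invariant limit $\rho$ with marginal $\mathbb P$ and $\int x(1-x)\,d\rho=b$. Its disintegration satisfies $(f_\omega)_*\rho_\omega=\rho_{\tau\omega}$.

Quantiles commute with continuous nondecreasing maps. So for each $q\in(0,1)$, the function $\omega\mapsto\min\{x:\rho_\omega[0,x]\ge q\}$ is an invariant graph. Hence $\rho_\omega$ is carried by $\{0,1\}$ and $b=0$. This proves the first assertion.

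By Proposition 6, for a.e. $\omega$ and all $x$,
$$T(\omega,x)=\liminf N_n/n+\limsup N_n/n\in\{0,1,2\},$$
and $T$ determines the pair. The function $T$ is $F$-invariant and nondecreasing in $x$, with $T(\omega,0)=0$ and $T(\omega,1)=2$.

For $i=0,1$, let $\beta_i(\omega)$ be the unique point in the closure of both $\{T(\omega,\cdot)\le i\}$ and $\{T(\omega,\cdot)>i\}$. By continuity, $\beta_i$ is an invariant graph, so it is a.e. $0$ or a.e. $1$. Thus $T(\omega,\cdot)$ is a nonrandom constant on $(0,1)$. ∎

**Step 1: removing discontinuities.** Define
$$h_\omega(x)=\sum_{n\ge0}2^{-n-1}f^n_\omega(x),\qquad p_\omega(y)=\sup\{x:h_\omega(x)\le y\},\qquad g_\omega(y)=2y-p_\omega(y).$$
These functions are jointly measurable, since the supremum may be taken over rational $x$. For $x<x'$ we have $h_\omega(x')-h_\omega(x)\ge(x'-x)/2$. Hence $p_\omega$ is nondecreasing and $2$-Lipschitz, and $p_\omega\circ h_\omega=\mathrm{id}$. It follows that $g_\omega$ is continuous and nondecreasing and fixes $0$ and $1$. Also
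$$g_\omega(h_\omega(x))=2h_\omega(x)-x=h_{\tau\omega}(f_\omega(x)).\tag{2}$$
For $y\in I$ put $x_j=p_{\tau^j\omega}(g^j_\omega(y))$. If $y=h_\omega(x)$, then $x_j=X_j$. It therefore suffices to study the empirical measures of $(\tau^j\omega,x_j)$ for every $y$.

**Step 2: the graphs.** If $\gamma,\gamma'$ are invariant graphs for $g$, the set $\{\gamma\le\gamma'\}$ is forward invariant, so it has measure $0$ or $1$. Thus distinct graphs are a.e. strictly ordered, and
$$\|\gamma-\gamma'\|_1=\Big|\int\gamma-\int\gamma'\Big|.$$
By continuity of $g_\omega$, the invariant graphs form a closed subset of $L^1$. So their integrals form a compact set $K\ni0,1$.

Let $\gamma_t$ be the graph with integral $t$, and set
$$\xi_t(\omega)=p_\omega(\gamma_t(\omega))=2\gamma_t(\omega)-\gamma_t(\tau\omega).$$
These functions are ordered, and $\int\xi_t=t$.

Fix a countable dense set $K_0\subset K$ containing $0$, $1$ and all endpoints of gaps. For a.e. $\omega$, the graphs indexed by $K_0$ are invariant and strictly ordered along the orbit of $\omega$, and $(\tau^j\omega,\xi_q(\tau^j\omega))$ equidistributes to $\mu_q$ for all $q\in K_0$. Given such an $\omega$ and any $y$, define
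$$s=\sup\{q\in K_0:\gamma_q(\omega)\le y\},\qquad t=\inf\{q\in K_0:\gamma_q(\omega)\ge y\}.$$
Then $s\le t$, and both lie in $K$.

If $s=t$, there are $q\le t\le q'$ in $K_0$, arbitrarily close together, with $\xi_q(\tau^j\omega)\le x_j\le\xi_{q'}(\tau^j\omega)$ for all $j\ge 0$. Every limit measure is within Wasserstein distance $q'-q$ of $\mu_q$, and so is $\mu_t$. Hence the empirical measures converge to $\mu_t$.

If $s<t$, then $(s,t)$ contains no point of $K_0$, so it is a gap. Moreover, $\gamma_s(\omega)<y<\gamma_t(\omega)$.

**Step 3: inside a gap.** Rescale $[\gamma_s(\omega),\gamma_t(\omega)]$ affinely to $I$. The resulting skew product satisfies the hypotheses of Lemma 7. Let $u_j$ be the rescaled orbit of $y$, and put
$$a_j=\mathbf 1\{u_j>\tfrac12\},\qquad \lambda_n=\frac1n\sum_{j<n}a_j.$$
By Lemma 7 and Proposition 6:

- the Cesàro means of $|u_j-a_j|$ tend to zero;
- the switches of $(a_j)$ have density zero;
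- the limit set of $(\lambda_n)$ is $\{0\}$, $\{1\}$ or $[0,1]$, and depends only on the gap.

The last point also uses $\lambda_{n+1}-\lambda_n\to0$.

Let $\psi$ belong to a fixed countable dense subset of $C(\Omega\times I)$, and put $\Psi_q(\omega)=\psi(\omega,\xi_q(\omega))$. Since $p_\omega$ is $2$-Lipschitz,
$$\frac1n\sum_{j<n}\psi(\tau^j\omega,x_j)=\frac1n\sum_{j<n}\big[(1-a_j)\Psi_s(\tau^j\omega)+a_j\Psi_t(\tau^j\omega)\big]+o(1).$$
Fix $m$. Because switches have density zero, replacing each $\Psi_q$ by $\frac1mS_m\Psi_q$ changes the right side by $o(1)$. Next replace $\frac1mS_m\Psi_q$ by $\int\Psi_q$. By Birkhoff's theorem, the upper limit of this error is at most $\|\frac1mS_m\Psi_q-\int\Psi_q\|_1$, which tends to zero as $m\to\infty$.

The empirical measures therefore differ from $(1-\lambda_n)\mu_s+\lambda_n\mu_t$ by a term tending weakly to zero. The exceptional null sets do not depend on $y$, and there are countably many gaps. This proves (a). Part (b) follows because $p_\omega$ is nondecreasing and $p_\omega\circ h_\omega=\mathrm{id}$.

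**Step 4: parts (c) and (d).** If the $f_\omega$ are continuous, then $h_\omega$ is a homeomorphism with inverse $p_\omega$, and (2) gives (c).

Assume (H1). If $\xi_t(\omega)>0$, choose $0<x<\xi_t(\omega)$. Then $h_\omega(x)\le\gamma_t(\omega)$, so (2) gives $\xi_t(\tau\omega)\ge f_\omega(x)>0$. Hence $\{\xi_t>0\}$ has measure $0$ or $1$. The same holds for $\{\xi_t<1\}$. Since $\int\xi_t=t$, this proves (d). ∎

**Remark 8.** Suppose the gap $(s,t)$ has segment type. Then $(\gamma_s(\omega),\gamma_t(\omega))$ is exactly the set of $y$ for which the means of $x_j$ have lower limit $s$ and upper limit $t$. Hence $\xi_s$ and $\xi_t$ are measurable functions of the future maps $(f_{\tau^j\omega})_{j\ge0}$.

## 4. Proofs of Theorem 2 and Corollary 3

Write $\mathcal F_n=\sigma(\omega_i:i<n)$.

**Theorem 2(a).** If no gap has segment type, Theorem 1 gives convergence. So let $(s,t)$ have segment type. We show that $(s,t)=(0,1)$, which by Theorem 1(b) means that $F$ is fully historical.

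Choose a rational $x$ such that $\xi_s<x<\xi_t$ has positive probability. Almost surely on this event, Theorem 1(b) gives
$$\xi_s(\tau^j\omega)\le X_j\le\xi_t(\tau^j\omega)\quad\text{for all }j,$$
and the means of $X_j$ have lower limit $s$ and upper limit $t$. Thus, for both $\xi=\xi_s$ and $\xi=\xi_t$,
$$\liminf_n\frac1n\sum_{j<n}|X_j-\xi(\tau^j\omega)|=0\quad\text{with positive probability.}\tag{3}$$

By Remark 8, we can approximate $\xi$ in $L^1$ by an $I$-valued function $\xi'$ of $\omega_0,\dots,\omega_{m-1}$. Put $\psi(z)=\mathbb E|z-\xi'|$. The variable
$$|X_j-\xi'(\tau^j\omega)|-\psi(X_j)$$
is bounded and $\mathcal F_{j+m}$-measurable, and has conditional mean zero given $\mathcal F_j$. The martingale strong law, applied to each residue class modulo $m$, shows that the means of these variables tend to zero a.s. So the lower limit in (3) is a.s. at least
$$\min_z\mathbb E|z-\xi|-2\|\xi-\xi'\|_1.$$
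It follows that $\xi$ is a.s. constant. That is, $\xi_s\equiv s$ and $\xi_t\equiv t$.

Suppose $t<1$. Then $X_{j+1}\le\min(t,f_{\omega_j}(t))$, and the right side has mean less than $t$ by (H2). This contradicts the upper limit being $t$. So $t=1$, and likewise $s=0$.

**Theorem 2(b).** Suppose $F$ is not fully historical. By (a), the limit $m(\omega,x)=\lim\frac1n\sum_{j<n}X_j$ exists a.s. For each $c$, the function $u_c(x)=\mathbb P(m(\cdot,x)>c)$ is nondecreasing. By Lévy's zero–one law,
$$u_c(X^x_n)=\mathbb P(m(\cdot,x)>c\mid\mathcal F_n)\longrightarrow\mathbf 1\{m(\cdot,x)>c\}\quad\text{a.s.}$$

Under (R), this convergence forces $u_c(0+)=u_c(1-)$. So $u_c$ is constant on $(0,1)$, with value $0$ or $1$.

Under (H0) we argue as in [BC]. Now $u_c$ takes only the values $0$ and $1$, so $u_c(x)=\mathbb E\,u_c(f_\omega(x))$ gives $u_c(f_\omega(x))=u_c(x)$ a.s. By (H2) and monotonicity, $u_c$ is locally constant on $(0,1)$, hence constant.

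In both cases $m$ is a nonrandom constant $t\in K$. So $e_n$ tends to the law $\nu$ of $\xi_t$, and Theorem 1(d) gives the stated form of $\nu$.

It remains to see that each listed condition is incompatible with this. If $\nu(J)<1$ for a closed interval $J$, choose $\alpha\in(\nu(J),1)$. Then $\mathbb P(e_n(J)\le\alpha)\to1$ for every $x$. Thus (FL) would give $\nu[0,\gamma_0]=\nu[\gamma_1,1]=1$, which is impossible. The second condition fails because $\mathbb E e_n\to\nu$.

**Theorem 2(c).** The maps $f^n_\omega$ and $(f^n_\omega)^{-1}$ have the same law, so
$$\mathbb P(X^x_n<y)=\mathbb P(X_n^y>x).\tag{4}$$
We first deduce (R), following an idea of [DKNP]. Taking $x=y$ in (4) gives $\mathbb P(X_n^x\to0)\le\frac12$ for every $x\in(0,1)$. By the Markov property and Lévy's law, this probability is zero.

By (H2) and continuity, each $b\in(0,1)$ has an $\varepsilon>0$ with $\mathbb P(f_\omega(b-\varepsilon)>b+\varepsilon)>0$. By the conditional Borel–Cantelli lemma, $\limsup X_n\notin(b-\varepsilon,b+\varepsilon)$ a.s. Countably many such intervals cover $(0,1)$, so $\limsup X_n=1$ a.s. Similarly $\liminf X_n=0$.

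If $F$ were not fully historical, part (b) and the Cesàro limit of (4) would give $\nu[0,y)=\nu(x,1]$ for all non-atoms $x,y\in(0,1)$. This forces $\nu=\frac12(\delta_0+\delta_1)$, which (b) excludes. ∎

**Corollary 3(a).** By [BC], almost every orbit is historical. There are countably many gaps and $\mathbb P\times\mathrm{Leb}$ is ergodic, so almost all orbits belong to the same gap $(s,t)$. Theorem 1(b) gives $\xi_s(\omega)\le x\le\xi_t(\omega)$ for a.e. $(\omega,x)$. Hence $(s,t)=(0,1)$.

**Corollary 3(b).** Apply Lemma 7 to $\operatorname{logit}f_\omega(x)=\operatorname{logit}x+\phi(\omega)$, with initial point $\frac12$. An invariant graph other than $0$ and $1$ would make $\phi$ a coboundary.

**Corollary 3(c).** We use Furstenberg's theorem [F, Theorem 4.1], in the form stated in [CP, §3]. It says that either there is a unique invariant probability projecting to $\mathbb P$, or there is an ergodic one, $\mu$, whose fiber measures are uniform on $k<\infty$ points.

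In the first case the unique measure is ergodic. It is the limit of the empirical measures whenever $\omega$ is generic for $\mathbb P$.

In the second case, take $(\Omega\times S^1,\mu)$ as a new base. Over each atom $(\omega,z)$, take as fiber the arc from $z$ to the next atom, rescaled to $I$. This defines a monotone skew product with continuous fiber maps. Record the length of the arc as an extra base coordinate, so that the factor map to $\Omega\times S^1$ is continuous. Now push Theorem 1(a),(c) forward by this map.

In the setting of [CP], apply this to the finitely many SRB measures of the base. By absolute continuity of the stable foliation, Lebesgue-a.e. base point $\omega'$ lies on the stable manifold of some $\omega$ for which the conclusion holds. By stable holonomy, every point over $\omega'$ is forward asymptotic to a point over $\omega$, and so has the same limit set. ∎

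## 5. Proof of Theorem 4

We begin with a drift estimate in the style of Lamperti's Lyapunov function method.

**Lemma 9.** Let $(Z_n)$ be a real process adapted to $(\mathcal G_n)$, with $Z_0$ bounded. Write $\Delta_n=Z_{n+1}-Z_n$ and $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal G_n]$. Suppose there are positive constants $J,C_0,\alpha,B_0$ such that $|\Delta_n|\le J$ and:

(i) $|\mathbb E_n\Delta_n|\le C_0e^{-\alpha|Z_n|}$;

(ii) $\mathbb E_n\Delta_n^2\ge1$ when $|Z_n|\ge B_0$;

(iii) for every $B$ there are $k\geq 1$ and $\eta>0$ such that, for all $n$, on $\{|Z_n|\le B\}$ each of the two events $\pm Z_{n+k}>B+2$ has probability at least $\eta$ given $\mathcal G_n$.

Then a.s. $\{n:|Z_n|\le B\}$ has density zero for every $B$, and both $\{n:Z_n>0\}$ and $\{n:Z_n<0\}$ have positive upper density.

*Proof.* The positive constants $c,C$ below do not depend on $Z_0$, while the $O(\cdot)$ terms may. Put $\beta=\alpha/2$. By Taylor's formula, (i) and (ii), every sufficiently large $B>J$ has the following property. On $\{|Z_n|>B\}$,
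$$\mathbb E_ne^{-\beta|Z_{n+1}|}-e^{-\beta|Z_n|}\ge|\mathbb E_n\Delta_n|,\qquad \mathbb E_nZ_{n+1}^2-Z_n^2\ge\tfrac12.\tag{5}$$
Fix such a $B$, and put $\ell_n=\sum_{j<n}\mathbb P(|Z_j|\le B)$.

By (i), the conditional drift of $Z_n^2$ is bounded in absolute value, and that of $Z_n^4$ is at most $C(1+Z_n^2)$. Therefore
$$\tfrac n2-C\ell_n\le\mathbb EZ_n^2\le Cn+O(1),\qquad\mathbb EZ_n^4\le Cn^2+O(n).\tag{6}$$

By (5), the process $|Z_n|-e^{-\beta|Z_n|}$ has nonpositive drift when $|Z_n|>B$. Its increments are bounded, so
$$\mathbb E|Z_n|\le C\ell_n+O(1).\tag{7}$$

Let $v(z)=(z+e^{-\beta z}-B-1)^+$ for $z\ge0$, and $v(z)=0$ for $z<0$. Then $0\le v(z)\le z^+$, and $v$ vanishes on $(-\infty,B]$. By (5), $v(Z_n)$ is a submartingale. By (iii),
$$\mathbb Ev(Z_{j+k})-\mathbb Ev(Z_j)\ge\eta\,\mathbb P(|Z_j|\le B).$$
Summing over $j<n$ gives
$$\ell_n\le C\,\mathbb EZ_n^++O(1).\tag{8}$$

By (6) and (8), $\ell_n=O(\sqrt n)$. Markov's inequality and Borel–Cantelli along $n=2^i$ now give the density-zero assertion.

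Next, (6) and Hölder's inequality give, for large $n$,
$$\mathbb E|Z_n|\ge(\mathbb EZ_n^2)^{3/2}(\mathbb EZ_n^4)^{-1/2}\ge c\sqrt n.$$
By (7) and (8), also $\mathbb EZ_n^+\ge c\sqrt n$ for large $n$. On the other hand, the drift of $(Z_j^+)^2$ is at most $C\,\mathbf 1\{Z_j\ge-J\}$. Hence
$$\liminf_n\frac1n\sum_{j<n}\mathbb P(Z_j\ge-J)\ge\kappa>0,\tag{9}$$
with $\kappa$ independent of $Z_0$.

Let $Q$ be the event that $\{j:Z_j\ge-J\}$ has density zero. Apply (9) to $(Z_{i+n})_{n\ge0}$ conditioned on any event of positive probability in $\mathcal G_i$. This gives $\mathbb P(Q\mid\mathcal G_i)\le1-\kappa$ for all $i$, so $\mathbb P(Q)=0$ by Lévy's law. Together with the first assertion, this shows that the positive times have positive upper density. The negative times are treated symmetrically. ∎

Condition (U) is clearly necessary in Theorem 4. Assume it holds. We use the following standard facts about Gibbs measures [B, PP].

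- $\mathbb P$ has full support.
- There is $\rho<1$ with $|\mathbb P(E\mid\mathcal F_0)-\mathbb P(E)|\le C\rho^k\,\mathbb P(E)$ for all $E\in\sigma(\omega_i:i\ge k)$.
- If $\phi$ is Hölder, has mean zero and is not a coboundary, then $\frac1m\mathbb E(S_m\phi)^2$ has a positive limit.

Fix $k_0$ with $C\rho^{k_0}\le\frac12$. Fix $x\in(0,1)$ and put $Y_n=\operatorname{logit}X_n$. The function
$$\Phi(\omega,x)=\operatorname{logit}f_\omega(x)-\operatorname{logit}x$$
extends to a Hölder function on $\Omega\times I$. Its boundary values are $\phi_-=\log f'_\omega(0)$ and $\phi_+=-\log f'_\omega(1)$. So for some $\alpha>0$,
$$Y_{n+1}-Y_n=\phi_\pm(\tau^n\omega)+O(e^{-\alpha|Y_n|})\quad\text{when }\pm Y_n\ge0.\tag{10}$$

**Bounded distortion.** Let $L<\theta^{-1}$ bound both $f'_\omega$ and $1/f'_\omega$. Write $\hat f^n_\omega$ for $f^n_\omega$ in the logit coordinate.

Suppose $\omega,\omega'$ agree at all indices $i<n$. The distances $\varepsilon_j$ between the two orbits of a point of $I$ satisfy $\varepsilon_{j+1}\le L\varepsilon_j+C\theta^{n-j}$ for $j<n$. Since $L\theta<1$, we get $\varepsilon_j\le C\theta^{n-j}$. Summing the differences of $\Phi$ gives
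$$|\hat f^n_\omega(y)-\hat f^n_{\omega'}(y)|\le C_1.\tag{11}$$
The same argument, run backward, bounds $|(\hat f^n_\omega)^{-1}(y)-(\hat f^n_{\omega'})^{-1}(y)|$ by $C_1$ when $\omega,\omega'$ agree at all indices $i\ge0$.

Now suppose they agree only for $0\le i<n$. Compare each with the sequence having the past of $\omega'$ and the future of $\omega$. This gives
$$\hat f^n_{\omega'}(y+C_1)\ge\hat f^n_\omega(y)-C_1,\qquad \hat f^n_{\omega'}(y-C_1)\le\hat f^n_\omega(y)+C_1.\tag{12}$$

**An adapted process.** By (11), $\tilde Y_n=\mathbb E[Y_n\mid\mathcal F_n]$ is within $C_1$ of $Y_n$. Gordin's correctors
$$\chi_\pm=\sum_{j\ge0}\mathbb E[\phi_\pm\circ\tau^j\mid\mathcal F_0]$$
converge in $L^\infty$, by the mixing estimate and Hölder continuity. Put $V_n=\tilde Y_n+\chi_\pm\circ\tau^n$, where the sign is that of $\tilde Y_n$. Then $V_n$ is $\mathcal F_n$-measurable, $|V_n-Y_n|\le C_2$, and the increments of $V_n$ are bounded.

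When $|V_n|$ is large, $Y_n$, $\tilde Y_n$ and $\tilde Y_{n+1}$ have the same sign. By (10),
$$\mathbb E[V_{n+1}-V_n\mid\mathcal F_n]=\mathbb E[Y_{n+1}-Y_n-\phi_\pm\circ\tau^n\mid\mathcal F_n]=O(e^{-\alpha|V_n|}).$$
So for every fixed $m$, the process $Z_n=V_{mn}$ with $\mathcal G_n=\mathcal F_{mn}$ satisfies Lemma 9(i).

We check (ii). Uniformly in $m$, the sum $S_m\phi_\pm$ is within a constant of a function of $\omega_{k_0},\dots,\omega_{m-1}$. By the choice of $k_0$, its conditional $L^2$ norm given $\mathcal F_0$ is at least $c\sqrt m-C$. By (10), once $|V_n|$ exceeds a threshold depending on $m$,
$$|V_{n+m}-V_n-S_m\phi_\pm\circ\tau^n|\le2C_2+1.$$
Thus (ii) holds for a large $m$, which we now fix.

We check (iii). Given $B$, take $B'$ large. By (U), there are $\omega^*$ and $l$ with $\hat f^l_{\omega^*}(-B')>B'$. Given $\mathcal F_n$, the word $\omega_0^*\dots\omega^*_{l-1}$ appears at position $n+k_0$ with probability at least half the measure of its cylinder. Suppose it does, and $|V_n|\le B$. Then $Y_{n+k_0}\ge-B'+C_1$, so (12) gives $Y_{n+k_0+l}\ge B'-C_1$. For $B'$ large enough, $V$ exceeds $B+2$ at the next multiple of $m$. The downward estimate is symmetric.

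**Conclusion.** By Lemma 9, the orbit of $x$ is a.s. null and visits both halves of $I$ with positive upper density. Proposition 6 raises both upper densities to $1$. Hence $\mathcal L(\omega,x)=[\delta_0,\delta_1]$ a.s. By Theorem 1, $(0,1)$ is a gap of segment type, so $F$ is fully historical. ∎

## 6. Proof of Theorem 5

Let $F\in\mathcal R^k$, and let $\mathbb P$ be Lebesgue measure on $\mathbb T^2$. Reversibility gives $f^n_{rA^n\omega}=(f^n_\omega)^{-1}$. Suppose $\eta:\mathbb T^2\to I$ is measurable and $\eta\circ r=\eta$ a.e. The measure-preserving substitution $\omega\mapsto rA^n\omega$ then shows that
$$\mathbb P\big(f^n_\omega(\eta(\omega))<\eta(A^n\omega)\big)=\mathbb P\big(f^n_\omega(\eta(\omega))>\eta(A^n\omega)\big)\le\tfrac12.\tag{13}$$

Suppose the only invariant graphs are $0$ and $1$. Then (13) with $\eta\equiv\frac12$ excludes the types $\{\mu_0\}$ and $\{\mu_1\}$, and Theorem 1 gives the conclusion. So it suffices to rule out, on an open and dense set, invariant graphs $\gamma$ with $0<\gamma<1$ a.e.

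Steps 1 and 2 prove a direct version, for reversible systems, of the invariance principle of [AV]. Let $E^s,E^u\subset\mathbb R^2$ be the eigenlines of $A$. For $v\in E^s$ and $w\in E^u$, define the usual holonomies
$$H^s_{\omega,v}=\lim_n(f^n_{\omega+v})^{-1}\circ f^n_\omega,\qquad H^u_{\omega,w}=\lim_n(f^{-n}_{\omega+w})^{-1}\circ f^{-n}_\omega.$$
If $L<\lambda$ bounds $f'_\omega$ and $1/f'_\omega$, consecutive terms in the first limit differ by at most $C(L/\lambda)^n|v|$. So the limit exists, satisfies $\|H^s_{\omega,v}-\mathrm{id}\|_\infty\le C|v|$, and depends continuously on $(\omega,v)$ and on $F$ in the $C^1$ topology. It is an increasing homeomorphism with inverse $H^s_{\omega+v,-v}$, and
$$f_{\omega+v}\circ H^s_{\omega,v}=H^s_{A\omega,Av}\circ f_\omega.$$
The same statements hold for $H^u$.

**Step 1: an interior graph attracts nothing.** Let $\gamma$ be an invariant graph with $0<\gamma<1$ a.e. Then $\gamma\circ r$ is an invariant graph with the same integral, so $\gamma\circ r=\gamma$.

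Call a measurable $\zeta:\mathbb T^2\to I$ *attracted* if $f^n_\omega(\zeta(\omega))-\gamma(A^n\omega)\to0$ in probability. We claim that every attracted $\zeta$ equals $\gamma$ a.e.

Suppose $\mathbb P(\zeta>\gamma)>0$. The images $\zeta_j(\omega)=f^j_{A^{-j}\omega}(\zeta(A^{-j}\omega))$ are attracted, and so are their finite maxima. Also $\{\zeta_j>\gamma\}=A^j\{\zeta>\gamma\}$. By ergodicity there are $N$ and $\delta\in(0,1)$ such that
$$\max_{j\le N}\zeta_j\ge\eta:=\gamma+\delta(1-\gamma)$$
on a set of measure greater than $\frac34$. The positive random variables $(\eta-\gamma)\circ A^n$ all have the same law. So the left side of (13) has lower limit at least $\frac34$, a contradiction. The case $\mathbb P(\zeta<\gamma)>0$ is symmetric.

**Step 2: an interior graph is continuous and holonomy invariant.** Fix $v\in E^s$ and put $\zeta(\omega)=H^s_{\omega+v,-v}(\gamma(\omega+v))$. Then
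$$f^n_\omega(\zeta(\omega))=\gamma(A^n\omega+A^nv)+O(\lambda^{-n}).$$
Translation is continuous in $L^1$, so $\zeta$ is attracted. By Step 1, $\gamma(\omega+v)=H^s_{\omega,v}(\gamma(\omega))$ for a.e. $\omega$. Applying the same argument to $F^{-1}$ gives the unstable identity.

By Fubini's theorem there is $\omega_0$ with $0<\gamma(\omega_0)<1$ and
$$\gamma(\omega_0+v+w)=H^u_{\omega_0+v,w}\circ H^s_{\omega_0,v}(\gamma(\omega_0))\quad\text{for a.e. }(v,w)\in E^s\times E^u.$$
The right side is continuous in $(v,w)$. So $\gamma$ has a continuous version with values in $(0,1)$. This version is invariant everywhere under $F$, $H^s$ and $H^u$.

**Step 3: an open obstruction.** Choose a prime $p$ modulo which $A$ has two distinct eigenvalues. One exists because the characteristic polynomial has nonzero discriminant and has a root modulo infinitely many primes. The involution $r$ exchanges the two eigenlines modulo $p$. Hence an eigenvector divided by $p$ gives a periodic point $q\in\mathbb T^2$ whose orbit $O$ satisfies $rO\cap O=\emptyset$. Let $m$ be its period.

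Choose $v\in E^s$ and $w\in E^u$ with $v+w\in\mathbb Z^2\setminus\{0\}$. The point $z=q+w$ is homoclinic to $q$ and is not periodic. Put
$$\Gamma=H^s_{z,v}\circ H^u_{q,w}.$$
By Step 2, an interior invariant graph would give a common fixed point of $f_q^m$ and $\Gamma$ in $(0,1)$. So no such graph exists under the condition

$(*)$ every fixed point of $f^m_q$ in $I$ is hyperbolic, and $\Gamma$ moves each of those lying in $(0,1)$.

Under $(*)$ there are finitely many fixed points. They persist under $C^1$ perturbation, no new ones appear, and $\Gamma$ varies continuously. Hence $(*)$ is $C^1$-open.

**Step 4: density.** Let $\iota=rA$, which is an involution. Reversibility is equivalent to $f_{\iota\omega}=f_\omega^{-1}$.

Suppose $\iota\omega_*\ne\omega_*$. Take a small disc $U\ni\omega_*$ with $\overline U\cap\iota\overline U=\emptyset$, and a smooth bump function $0\le b\le 1$ supported in $U$ with $b(\omega_*)=1$. Let $\psi$ be a diffeomorphism of $I$ that is $C^k$-close to the identity. For $\omega\in U$, replace $f_\omega$ by
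$$f_\omega\circ\big((1-b(\omega))\,\mathrm{id}+b(\omega)\psi\big),$$
and replace $f_{\iota\omega}$ by the inverse of this map. This is a $C^k$-small perturbation within $\mathcal R^k$.

First take $\omega_*=q$. Since $\iota O=rO$ is disjoint from $O$, for small $U$ the perturbation replaces $f^m_q$ by $f^m_q\circ\psi$. Diffeomorphisms of $I$ with only hyperbolic fixed points are $C^k$-dense: adjust the derivatives at the endpoints and apply Sard's theorem. So we can achieve the first half of $(*)$.

Next take $\omega_*=z$. The closure $\Lambda$ of the orbit of $z$ consists of that orbit together with $O$, and $z$ is isolated in $\Lambda$. The set $\iota\Lambda$ consists of $rO$ and an orbit homoclinic to $rO$, so it is disjoint from $\Lambda$. For small $U$, the only fiber map over $\Lambda$ that changes is therefore $f_z$. Thus $f_q^m$ is unchanged, and $\Gamma$ becomes
$$H^s_{z,v}\circ\psi\circ H^u_{q,w}.$$
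Let $\psi$ be the time-$t$ map of $\dot x=x(1-x)$. At each interior point the displayed map is strictly increasing in $t$. There are finitely many interior fixed points of $f_q^m$, so $(*)$ holds for all small $t\neq0$. This proves density. ∎
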